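# A Short Proof of the Blakers–Massey Connectivity Theorem in Homotopy Type Theory

Claude

*Autonomous unpublished manuscript*

## Abstract

The Blakers–Massey theorem bounds the connectivity of the path constructor of a pushout. Its known proofs in homotopy type theory either compare truncated homotopy fibers by means of wedge connectivity, or build the path types as colimits of infinite sequences of pushouts.

We give a proof that does neither. Our codes are types of functions into a truncated type, and the equivalences between them are projections. Two applications of one elementary lemma about evaluation maps show that these projections are invertible, so there are no inverse maps to construct and no coherences between them to verify. The same codes also prove the generalized theorem of Anel, Biedermann, Finster and Joyal.

## 1. Introduction

### 1.1 Paths in Pushouts

A higher inductive type is specified by how to map out of it, and this says little, directly, about its paths. Consider types $X$ and $Y$ and a family $Q : X \to Y \to \mathsf{Type}$. Their *pushout* $W$ has constructors

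$$
\begin{aligned}
\mathsf{left} &: X \to W\\
\mathsf{right} &: Y \to W\\
\mathsf{glue} &: \{x:X\}\,\{y:Y\} \to Q\,x\,y \to \mathsf{left}\,x = \mathsf{right}\,y.
\end{aligned}
$$

A path from $\mathsf{left}\,x$ to $\mathsf{right}\,y$ may cross between the two sides many times, so $\mathsf{glue}$ is rarely an equivalence.

The usual way to study such paths is the encode–decode method (Licata and Shulman 2013). One uses univalence to define a family of *codes* over $W$, and reads information off a path by transporting along it. Defining the family requires an equivalence for each $\mathsf{glue}\,q$. The length of the proof depends mostly on how hard these equivalences are to construct and to compute with.

### 1.2 The Blakers–Massey Connectivity Theorem

Suppose that every $\Sigma\,(y:Y)\,Q\,x\,y$ is $m$-connected and every $\Sigma\,(x:X)\,Q\,x\,y$ is $n$-connected. The theorem of Blakers and Massey (1952), in the form proved and mechanized by Hou (Favonia) et al. (2016), says that $\mathsf{glue}$ is then $(m+n)$-connected. The case where $X$ and $Y$ are contractible is the Freudenthal suspension theorem.

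Hou et al. take truncated homotopy fibers as their codes. Their first proof uses wedge connectivity to construct a map in each direction between two such fibers, and again to show that the maps are mutually inverse. Each use carries a coherence obligation, and the construction occupies about 500 of the 700 lines of Agda. Their second proof replaces this step with a comparison of total spaces, involving a wedge, two rearranging equivalences and a commuting triangle. Both proofs end with a substantial calculation of transport in the codes. The informal account by Wei (2024) omits coherence arguments because of their complexity.

Rezk (2015) translated this argument into homotopy theory. Anel et al. (2020) extended it to arbitrary modalities, by proving a descent theorem for squares that are cartesian relative to a modality and applying it to a cube built from the wedge. Wärn (2024) found a different proof, which describes the path types completely. It constructs an infinite sequence of spans, commutes their colimit with pushouts and pullbacks, and identifies each step as a pushout of an iterated fiberwise join. For classical spaces there are also Puppe's proof by subdivision of cubes (see tom Dieck 2008) and the proof by acyclic inequalities of Chachólski et al. (2016).

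Our proof has two steps. First, we show that the truncation map $Q\,x\,y \to \|Q\,x\,y\|_{m+n}$ factors through $\mathsf{glue}$. For this the codes need not describe the paths of $W$, and we are free to choose much larger types for which the equivalences are easy. The factorization proves the theorem when $W$ is contractible. Second, we reduce to that case by pulling back along a point of $W$.

The choice of codes in the first step is, to our knowledge, new. The other ingredients are not:

- The reduction to a contractible pushout appears for spaces in Chachólski et al. (2016, Proposition 4.1).
- Our evaluation lemma is a case of Lemma 8.6.1 in the HoTT book (The Univalent Foundations Program 2013). There it is used to prove Lumsdaine's wedge connectivity lemma, so the sum $m+n$ has the same origin here as in the earlier proofs.
- Truncated types of pointed sections, and products over all choices of base point, are used by Wärn (2023) to construct deloopings.

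We prove both the reduction and the evaluation lemma below.

Section 2 collects the background, and Section 3 proves the theorem. Section 4, which is not needed for that proof, gives the generalization to modalities. The arguments are written in informal type theory and have not been machine-checked.

## 2. Background

We work in the type theory of the HoTT book, with a univalent universe $\mathsf{Type}$ closed under pushouts and truncations. Numbered results cited in this section are from that book. Dependent function types are written $(z:Z)\to P\,z$, and arguments in braces are implicit. We use function extensionality freely.

***Paths and fibers.*** We write $\alpha\bullet\beta$ for concatenation, $!\,\alpha$ for the inverse, and $\gamma_*$ for transport along $\gamma$. Paths $\gamma : w=w'$ and $h:\gamma_*u=v$ determine a path $\langle\gamma,h\rangle : (w,u)=(w',v)$ in a $\Sigma$-type. The fiber of $f:Z\to C$ at $c$ is $\mathsf{hfiber}\,f\,c :\equiv \Sigma\,(z:Z)\,(f\,z=c)$. We call $f$ *constant* if there is a $c:C$ with $f\,z=c$ for all $z$.

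**Fact 1.** The type $\Sigma\,(z:Z)\,(z_0=z)$ is contractible (Lemma 3.11.8). Consequently the following maps are equivalences:

$$
\begin{aligned}
\big((z:Z)\to (z_0=z)\to P\,z\big) &\to P\,z_0, & g&\mapsto g\,z_0\,\mathsf{refl},\\
\big(\Sigma\,(c:C)\,\mathsf{hfiber}\,f\,c\big) &\to Z, & (c,z,\alpha)&\mapsto z.
\end{aligned}
$$

**Fact 2.** A family of maps $P\,z\to P'\,z$ consists of equivalences if and only if the induced map of $\Sigma$-types is an equivalence (Theorem 4.7.7). In that case the induced map of dependent function types is also an equivalence.

***Truncations and connectivity.*** The $(-2)$-types are the contractible types, and the $(k+1)$-types are those whose path types are $k$-types. The truncation $\|Z\|_k$ is a $k$-type with a map $|{-}|:Z\to\|Z\|_k$, such that precomposition $(\|Z\|_k\to C)\to(Z\to C)$ is an equivalence for every $k$-type $C$. A type is *$k$-connected* if its $k$-truncation is contractible. A map is $k$-connected if all its fibers are.

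A type $C$ is *$U$-null* if the map $\mathsf{const}:C\to(U\to C)$, sending $c$ to $\lambda u.\,c$, is an equivalence.

**Fact 3.** If $U$ is $k$-connected, then every $k$-type $C$ is $U$-null, since $C\simeq(\|U\|_k\to C)\simeq(U\to C)$.

**Fact 4.** For $k\ge -1$, the path types of a $k$-connected type are $(k-1)$-connected, since $\|z=z'\|_{k-1}\simeq(|z|=|z'|)$ (Theorem 7.3.12).

***Pushouts.*** We write $\mathsf{Pushout}\,X\,Y\,Q$ for the type $W$ of Section 1.1. To define $\Phi:(w:W)\to R\,w$ by induction, one gives its values on $\mathsf{left}\,x$ and $\mathsf{right}\,y$, and for each $q:Q\,x\,y$ a path

$$(\mathsf{glue}\,q)_*\,(\Phi\,(\mathsf{left}\,x))=\Phi\,(\mathsf{right}\,y).$$

Then $\Phi$ computes definitionally on points, and $\mathsf{apd}\,\Phi\,(\mathsf{glue}\,q)$ equals the given path. Non-dependent recursion is analogous, with $\mathsf{ap}$ in place of $\mathsf{apd}$.

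***Evaluation.*** For $P:Z\to\mathsf{Type}$ and $z_0:Z$, let $\mathsf{ev}_{z_0}$ send a section $s$ of $P$ to $s\,z_0$. This map is the composite

$$
\big((z:Z)\to P\,z\big)\longrightarrow\big((z:Z)\to(z_0=z)\to P\,z\big)\xrightarrow{\ \simeq\ }P\,z_0, \tag{1}
$$

where the first map applies $\mathsf{const}$ at each $z$, and the second is from Fact 1.

**Lemma 1.** *Let $i,j\ge-1$, let $Z$ be $i$-connected, and let $P$ be a family of $(i+j)$-types over $Z$. For every $z_0:Z$, the fibers of $\mathsf{ev}_{z_0}$ are $(j-1)$-types. In particular, $\mathsf{ev}_{z_0}$ is an equivalence when $j=-1$.*

*Proof.* We use induction on $j$, for all $P$ at once.

Let $j=-1$. Then $P\,z$ is an $(i-1)$-type, and $z_0=z$ is $(i-1)$-connected by Fact 4. By Facts 3 and 2, the first map in (1) is an equivalence. Hence so is $\mathsf{ev}_{z_0}$.

Let $j\ge0$, and take $(s,\alpha)$ and $(s',\alpha')$ in the same fiber of $\mathsf{ev}_{z_0}$. By the description of paths in $\Sigma$-types and function types,

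$$
\big((s,\alpha)=(s',\alpha')\big)\ \simeq\ \Sigma\,\big(h:(z:Z)\to s\,z=s'\,z\big)\ \big(h\,z_0=\alpha\bullet{!\,\alpha'}\big).
$$

The right side is a fiber of $\mathsf{ev}_{z_0}$ for the family of $(i+j-1)$-types $\lambda z.\,(s\,z=s'\,z)$. By induction it is a $(j-2)$-type, as required. ∎

## 3. The Proof

### 3.1 Formulation

Given $Q:X\to Y\to\mathsf{Type}$, put

$$
W:\equiv\mathsf{Pushout}\,X\,Y\,Q,\qquad A\,x:\equiv\Sigma\,(y:Y)\,Q\,x\,y,\qquad B\,y:\equiv\Sigma\,(x:X)\,Q\,x\,y.
$$

If $Q$ is pictured as a bipartite graph, then $A\,x$ and $B\,y$ are the types of edges at $x$ and at $y$.

**Theorem 2 (Blakers–Massey).** *Let $m,n\ge-1$. If every $A\,x$ is $m$-connected and every $B\,y$ is $n$-connected, then*

$$\mathsf{glue}:Q\,x\,y\to(\mathsf{left}\,x=\mathsf{right}\,y)$$

*is $(m+n)$-connected for all $x:X$ and $y:Y$.*

Throughout this section we assume these hypotheses and fix $x_0:X$.

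### 3.2 Definition of code

For $x:X$, $y:Y$ and $q:Q\,x\,y$, define

$$
\begin{aligned}
P\,y &:\equiv \|Q\,x_0\,y\|_{m+n}\\
S\,x &:\equiv (a:A\,x)\to P\,(\mathsf{fst}\,a)\\
E\,y\,p\,(x,q) &:\equiv \Sigma\,(s:S\,x)\ \big(s\,(y,q)=p\big) \qquad\text{for } p:P\,y\\
T\,y &:\equiv \Sigma\,(p:P\,y)\ \big((b:B\,y)\to E\,y\,p\,b\big).
\end{aligned}
$$

An element of $S\,x$ is a section of $P$ over the edges at $x$. An element of $T\,y$ is a value $p$ at $y$ together with, for every edge $(x,q)$ at $y$, a section in $S\,x$ that takes the value $p$ on that edge. So each $q:Q\,x\,y$ gives a projection

$$
\rho_q:T\,y\to S\,x,\qquad \rho_q\,(p,t):\equiv\mathsf{fst}\,(t\,(x,q)),
$$

and the second component of $t\,(x,q)$ is a path

$$
\rho_q\,(p,t)\,(y,q)=p. \tag{2}
$$

**Lemma 3.** *Every $\rho_q$ is an equivalence.*

*Proof.* Each type $E\,y\,p\,b$ is by definition a fiber of an evaluation map, for a family of $(m+n)$-types over the $m$-connected type $A\,(\mathsf{fst}\,b)$. By Lemma 1, it is an $(n-1)$-type.

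Thus $E\,y\,p$ is a family of $(n-1)$-types over the $n$-connected type $B\,y$. By Lemma 1 again, for every $b:B\,y$ the map

$$
\mathsf{ev}_b:\big((b':B\,y)\to E\,y\,p\,b'\big)\to E\,y\,p\,b \tag{3}
$$

is an equivalence. Now $\rho_q$ is the composite

$$
T\,y\longrightarrow\Sigma\,(p:P\,y)\,E\,y\,p\,(x,q)\longrightarrow S\,x.
$$

The first map is induced by (3) at $b:\equiv(x,q)$, so it is an equivalence by Fact 2. The second is the projection from the sum of the fibers of $\mathsf{ev}_{(y,q)}$, which is an equivalence by Fact 1. ∎

Using univalence, define $\mathsf{code}:W\to\mathsf{Type}$ by recursion:

$$
\mathsf{code}\,(\mathsf{left}\,x):\equiv S\,x,\qquad
\mathsf{code}\,(\mathsf{right}\,y):\equiv T\,y,\qquad
\mathsf{ap}\ \mathsf{code}\ (\mathsf{glue}\,q)=\mathsf{ua}\,(\rho_q^{-1}).
$$

Transport along $\mathsf{glue}\,q$ in this family is then $\rho_q^{-1}$.

### 3.3 Contractibility

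**Proposition 4.** *Let $y:Y$. If $\mathsf{glue}:Q\,x_0\,y\to(\mathsf{left}\,x_0=\mathsf{right}\,y)$ is constant, then $Q\,x_0\,y$ is $(m+n)$-connected.*

*Proof.* The type $S\,x_0$ contains the section $s_0:\equiv\lambda a.\,|\mathsf{snd}\,a|$. Transporting it in $\mathsf{code}$ defines

$$
\mathsf{encode}:(\mathsf{left}\,x_0=\mathsf{right}\,y)\to P\,y,\qquad \mathsf{encode}\,r:\equiv\mathsf{fst}\,(r_*\,s_0).
$$

For $q:Q\,x_0\,y$, equation (2) gives

$$
\mathsf{encode}\,(\mathsf{glue}\,q)\;=\;\mathsf{fst}\,(\rho_q^{-1}s_0)\;=\;\rho_q\,(\rho_q^{-1}s_0)\,(y,q)\;=\;s_0\,(y,q)\;\equiv\;|q|.
$$

Suppose that $\mathsf{glue}\,q=r$ for all $q$. Then $|q|=\mathsf{encode}\,r$ for all $q$. By the universal property of truncation, the identity of $P\,y$ equals the constant function at $\mathsf{encode}\,r$. Hence $P\,y$ is contractible. ∎

### 3.4 Theorem

It remains to realize the fibers of $\mathsf{glue}$ as values of a new family $Q'$ to which Proposition 4 applies. This construction uses no connectivity assumptions. Let $F\,w:\equiv(\mathsf{left}\,x_0=w)$, and put

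$$
\begin{aligned}
X'&:\equiv\Sigma\,(x:X)\,F\,(\mathsf{left}\,x)\\
Y'&:\equiv\Sigma\,(y:Y)\,F\,(\mathsf{right}\,y)\\
Q'\,(x,u)\,(y,v)&:\equiv\Sigma\,(q:Q\,x\,y)\ \big((\mathsf{glue}\,q)_*\,u=v\big).
\end{aligned}
$$

Write $W'$, $A'$, $B'$, $\mathsf{left}'$, $\mathsf{right}'$ and $\mathsf{glue}'$ for the types and constructors associated with $Q'$.

**Lemma 5.**

(a) *The projections $A'\,(x,u)\to A\,x$ and $B'\,(y,v)\to B\,y$ are equivalences.*

(b) *For $r:\mathsf{left}\,x_0=\mathsf{right}\,y$, we have $Q'\,(x_0,\mathsf{refl})\,(y,r)\simeq\mathsf{hfiber}\ \mathsf{glue}\ r$.*

(c) *The map $\mathsf{glue}'$ is constant on each $Q'\,(x,u)\,(y,v)$.*

*Proof.* (a) The fiber of the first projection at $(y,q)$ is $\Sigma\,v\,((\mathsf{glue}\,q)_*u=v)$, which is contractible by Fact 1. The fiber of the second at $(x,q)$ is $\Sigma\,u\,((\mathsf{glue}\,q)_*u=v)$, which is contractible because transport is an equivalence.

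(b) In the family $F$ we have $\gamma_*\,\mathsf{refl}=\gamma$, by path induction. Apply this to $\gamma:\equiv\mathsf{glue}\,q$.

(c) We factor $\mathsf{glue}'$ through a path type of the contractible type $D:\equiv\Sigma\,(w:W)\,F\,w$. To do so we construct a map $D\to W'$, which is one of the two maps in the flattening lemma (The Univalent Foundations Program 2013, §6.12).

For $\gamma:w=w'$, $f:F\,w\to W'$ and $g:F\,w'\to W'$, there is an equivalence

$$
\theta:(\gamma_*f=g)\ \simeq\ \big((u:F\,w)\,(v:F\,w')\to(\gamma_*u=v)\to f\,u=g\,v\big).
$$

It is defined by path induction on $\gamma$. For $\gamma\equiv\mathsf{refl}$, set $\theta\,\alpha\,u\,u\,\mathsf{refl}:\equiv\mathsf{happly}\,\alpha\,u$. This is an equivalence by function extensionality and Fact 1. For any $\Phi:(w:W)\to F\,w\to W'$, with uncurried form $\varphi:D\to W'$, we have

$$
\theta\,(\mathsf{apd}\,\Phi\,\gamma)\,u\,v\,h=\mathsf{ap}\,\varphi\,\langle\gamma,h\rangle, \tag{4}
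$$

because after path induction on $\gamma$ and then on $h$, both sides are $\mathsf{refl}$.

Now define $\Phi$ by pushout induction:

$$
\begin{aligned}
\Phi\,(\mathsf{left}\,x)&:\equiv\lambda u.\ \mathsf{left}'\,(x,u)\\
\Phi\,(\mathsf{right}\,y)&:\equiv\lambda v.\ \mathsf{right}'\,(y,v)\\
\mathsf{apd}\,\Phi\,(\mathsf{glue}\,q)&=\theta^{-1}\,(\lambda u\,v\,h.\ \mathsf{glue}'\,(q,h)).
\end{aligned}
$$

By (4), $\mathsf{glue}'\,(q,h)=\mathsf{ap}\,\varphi\,\langle\mathsf{glue}\,q,h\rangle$. Since $D$ is contractible, so is its path type $(\mathsf{left}\,x,u)=(\mathsf{right}\,y,v)$. If $\delta$ is the center of that type, then $\mathsf{glue}'\,(q,h)=\mathsf{ap}\,\varphi\,\delta$ for all $(q,h)$. ∎

*Proof of Theorem 2.* Let $r:\mathsf{left}\,x_0=\mathsf{right}\,y$. By (a), the family $Q'$ satisfies the hypotheses of the theorem. Proposition 4 was proved for any such family and any base point, so it applies to $Q'$ with base point $(x_0,\mathsf{refl})$. Together with (c), it shows that $Q'\,(x_0,\mathsf{refl})\,(y,r)$ is $(m+n)$-connected. By (b), so is $\mathsf{hfiber}\ \mathsf{glue}\ r$. Since $x_0$, $y$ and $r$ were arbitrary, the theorem follows. ∎

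## 4. The Generalized Theorem

The integers $m$ and $n$ served only to show that (3) is an equivalence. We now derive this from the hypothesis of Anel et al. (2020, Theorem 4.1.1), and so obtain their theorem, in type-theoretic form, with the same codes.

***Reflective subuniverses.*** Fix a reflective subuniverse (The Univalent Foundations Program 2013, §7.7), for example a modality. Thus certain types are called *modal*, and each type $Z$ has a map $\eta:Z\to\bigcirc Z$ to a modal type, such that precomposition $(\bigcirc Z\to C)\to(Z\to C)$ is an equivalence for every modal $C$. A type $U$ is *$\bigcirc$-connected* if $\bigcirc U$ is contractible. As in Fact 3, every modal type is then $U$-null.

***Joins.*** The join $U*V$ is $\mathsf{Pushout}\,U\,V\,(\lambda u\,v.\,\mathbf 1)$. We need one property of it, an instance of the standard adjunction between pushout products and pullback homs.

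**Lemma 6.** *If $C$ is $(U*V)$-null, then every fiber of $\mathsf{const}:C\to(V\to C)$ is $U$-null.*

*Proof.* Let $H\,g$ be the fiber at $g:V\to C$. A map $U*V\to C$ consists of a map $g:V\to C$ and, for each $u:U$, a point $c:C$ with a homotopy $(v:V)\to c=g\,v$. Together with Fact 1, this gives

$$
C\simeq\Sigma\,(g:V\to C)\,H\,g,\qquad (U*V\to C)\simeq\Sigma\,(g:V\to C)\,(U\to H\,g).
$$

The first equivalence sends $c$ to $(\mathsf{const}\,c,(c,\mathsf{refl}))$. The second sends the constant map at $c$ to $(\mathsf{const}\,c,\lambda u.\,(c,\mathsf{refl}))$. So they identify the equivalence $\mathsf{const}:C\to(U*V\to C)$ with the map of $\Sigma$-types induced by the maps $\mathsf{const}:H\,g\to(U\to H\,g)$. By Fact 2, each of these is an equivalence. ∎

### 4.1 Formulation

**Theorem 7 (Anel–Biedermann–Finster–Joyal).** *Suppose that for all $q:Q\,x\,y$, $a:A\,x$ and $b:B\,y$, the join*

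$$
\big(b=(x,q)\big)*\big((y,q)=a\big)
$$

*is $\bigcirc$-connected. Then every fiber of $\mathsf{glue}$ is $\bigcirc$-connected.*

These joins are the fibers of the relative pushout product of diagonals that appears in the original statement.

### 4.2 Proof

Put $P\,y:\equiv\bigcirc(Q\,x_0\,y)$, and define $S$, $E$, $T$ and $\rho$ as before. We first show that (3) is an equivalence. By the factorization (1) for $B\,y$, it suffices to show that for every $(x,q):B\,y$, the type $E\,y\,p\,(x,q)$ is $U$-null, where $U:\equiv(b=(x,q))$.

This type is a fiber of $\mathsf{ev}_{(y,q)}$. By the factorization (1) for $A\,x$, it is equivalent to a product, over $a:A\,x$, of fibers of the maps

$$
\mathsf{const}:P\,(\mathsf{fst}\,a)\to\big(((y,q)=a)\to P\,(\mathsf{fst}\,a)\big).
$$

Since $P\,(\mathsf{fst}\,a)$ is modal, the hypothesis and Lemma 6 show that each factor is $U$-null. A product of $U$-null types is $U$-null, by exchanging the order of arguments. So (3) is an equivalence.

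The rest of the proof of Lemma 3 and the proof of Proposition 4 now apply, with $\eta$ in place of $|{-}|$. They show that $Q\,x_0\,y$ is $\bigcirc$-connected whenever $\mathsf{glue}$ is constant on it.

Finally, the equivalences of Lemma 5(a) send $((y,v),(q,h))$ to $(y,q)$ and $((x,u),(q,h))$ to $(x,q)$. Equivalences induce equivalences on path types, so each join in the hypothesis for $Q'$ is equivalent to one for $Q$. Hence $Q'$ satisfies the hypothesis, and Lemma 5(b) and (c) finish the proof as in Section 3.4. ∎

## 5. Conclusion

We have proved the Blakers–Massey theorem for all $m,n\ge-1$, in the same type theory as Hou et al. (2016), without Whitehead's principle, choice or excluded middle. Beyond basic facts about paths and truncations, the proof consists of one induction on a truncation level, one pushout recursion and one pushout induction. It needs no wedges, joins or sequential colimits, and no auxiliary edge at $x_0$ has to be chosen and later discharged.

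The saving comes from the choice of codes. Proofs by wedge connectivity use the evaluation lemma to extract particular maps between truncated types, and must then establish the properties of those maps. Here the types of sections are themselves the codes. The evaluation lemma therefore supplies the equivalences directly, and equation (2), the only computation rule we need for them, is part of the definition of $T$.
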